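\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\title[Profinite almost rigidity]{Profinite almost rigidity of integral matrix groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20E18, 20G30, 22E40}
\keywords{profinite genus, arithmetic groups, volume}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\covol}{covol}
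\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Af}{\mathbb{A}_f}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ff}{\mathfrak{f}}

\begin{document}

\begin{abstract}
We show that only finitely many of the groups $\bG(\Z)$, where $\bG$ runs through all algebraic $\Q$-subgroups of $\GL_n$, can share a profinite completion. Neither the congruence subgroup property nor superrigidity is assumed. We also show that finite quotients determine a congruence lattice in a given semisimple Lie group, of any rank, up to finitely many possibilities.
\end{abstract}

\maketitle

\section{Introduction}

Two finitely generated residually finite groups belong to the same \emph{genus} if they have the same finite quotients, which is to say that their profinite completions are isomorphic. The term is borrowed from integral quadratic forms, where each genus consists of finitely many classes. Grunewald and Zalesskii \cite[Problem~I]{GZ} raised the corresponding finiteness problem for families of groups. For arithmetic groups it reads as follows.

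\begin{question}\label{q:genus}
Are there only finitely many isomorphism types of arithmetic groups with a given profinite completion?
\end{question}

Affirmative answers are known at the two ends of the theory. The genus is finite for nilpotent groups by Pickel \cite{Pickel} and for virtually polycyclic groups by Grunewald, Pickel and Segal \cite{GPS}. For $S$-arithmetic subgroups of simple groups of higher rank, Aka \cite{Aka} conjectured finiteness and proved it under the assumption of the \emph{congruence subgroup property} (CSP). Without CSP he obtained finitely many commensurability classes. We answer Question~\ref{q:genus} for congruence groups of any fixed matrix size, with no assumption on the algebraic group.

\begin{theorem}\label{thm:main}
Fix $n\ge 1$ and a profinite group $\Pi$. Let $\bG$ run through all algebraic $\Q$-subgroups of $\GL_n$ and let $\Gamma$ run through all congruence subgroups of $\bG(\Z)$. Then the groups $\Gamma$ with $\widehat\Gamma\cong\Pi$ lie in finitely many isomorphism classes. The same holds for the finite index subgroups $\Gamma\le\bG(\Z)$ which have CSP.
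\end{theorem}

Here $\bG$ may be disconnected and may have a radical and factors of rank one. In Section~\ref{sec:arith} we say what CSP means in this generality. For lattices in a fixed Lie group, the matrix size need not be bounded in advance.

\begin{theorem}\label{thm:lattices}
Let $G$ be a connected semisimple Lie group with trivial center and no compact factors, and let $\Pi$ be a profinite group. Up to conjugacy, the arithmetic lattices $\Gamma\le G$ with $\widehat\Gamma\cong\Pi$ lie in finitely many commensurability classes, and only finitely many of them are congruence lattices.
\end{theorem}

For $G=\mathrm{PSL}_2(\CC)$ much more is known. Liu \cite{Liu} proved finiteness of the genus for finite volume hyperbolic $3$-manifolds, and Xu \cite{Xu} has since shown that lattices in this group are profinitely rigid among themselves; see also Hou's work on real hyperbolic lattices \cite{Hou}. Rigidity fails in $\mathrm{PU}(m,1)$ by a theorem of Stover \cite{Stover}, and the genus can be arbitrarily large in higher rank \cite[Theorem~4]{Aka}. To our knowledge, Theorem~\ref{thm:lattices} is new for complex and quaternionic hyperbolic lattices, and its second assertion is new in the higher rank cases in which CSP is open. Since there are finitely many bounded symmetric domains of each dimension, it has the following consequence.

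\begin{corollary}
In each dimension, only finitely many quotients of bounded symmetric domains by torsion-free congruence lattices have a given \'etale fundamental group.
\end{corollary}

Our starting point is an idea of Kammeyer, Kionke and K\"ohl \cite{KKK}. The Killing form defines Haar measures which all local isomorphisms preserve, and their product is the Tamagawa measure. Hence the covolume of a congruence group can be computed from its closure in the finite adeles. In \cite{KKK} this is combined with superrigidity and a strong form of CSP to show that volume is a profinite invariant in higher rank, and Aka's theorem is recovered from that. We observe that an upper \emph{bound} for the covolume survives without these two hypotheses. Instead of recognizing the congruence completion as a quotient of $\widehat\Gamma$, we find it among the direct factors of one adelic group that collects all locally rigid representations of bounded dimension. The transfer of rigid representations along a profinite isomorphism goes back to Bridson, McReynolds, Reid and Spitler \cite{BMRS}.

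The radical poses a second difficulty. Without CSP, we cannot exclude that the congruence kernel has solvable normal subgroups, so the radical of $\Gamma$ cannot simply be located in $\widehat\Gamma$. We locate a direct product of the radical with a piece of the congruence kernel instead, and cancel the unknown factor by the Krull--Remak--Schmidt theorem. Then the theorem of Grunewald, Pickel and Segal applies. Liu's theorem enters as well, to treat Bianchi factors.

We stress that Question~\ref{q:genus} is not settled here in full. The matrix size is fixed in Theorem~\ref{thm:main}, and non-congruence subgroups of groups with infinite congruence kernel are not covered. In particular, Aka's conjecture remains open for such subgroups, should they exist in higher rank.

\medskip
Section~\ref{sec:arith} collects what we need about arithmetic groups and Section~\ref{sec:measures} what we need about covolumes. In Section~\ref{sec:quotients} we construct the adelic group attached to a profinite completion. The theorems are proven in Section~\ref{sec:main}. A finiteness statement on group extensions is deferred to Appendix~\ref{app:extensions}.

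\section{Around arithmetic groups}\label{sec:arith}

We use \cite{PR} for standard facts on arithmetic groups. Fix $n$, put $d=n^2$, and let $e$ be a common multiple of the orders of the centers of all simply-connected almost simple complex groups of dimension at most $d$. A quantity is \emph{bounded} if it is bounded in terms of $n$ and the profinite completion under consideration. We write $\Af$ for the finite adeles of $\Q$. Subgroups of profinite groups are understood to be closed; this includes the subgroups $[A,B]$ and $A^t$ generated by commutators and by $t$-th powers.

A subgroup $\Gamma\le\GL_n(\Z)$ with Zariski closure $\bG$ is \emph{arithmetic} if it has finite index in $\bG(\Z)$. Let $\bS^{\ad}$ be the maximal adjoint semisimple quotient of $\bG^0$ and let $\bS$ be its simply-connected cover. The identity component of the fiber product of $\bG^0$ and $\bS$ over $\bS^{\ad}$ has the form
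\begin{equation}\label{eq:levi}
\widetilde\bG=\bU\rtimes(\bT\times\bS)
\end{equation}
with $\bU$ unipotent and $\bT$ a torus. The group $\Gamma$ acts on $\widetilde\bG$ by $\Q$-automorphisms, and $\widetilde\bG\to\bG^0$ is an isogeny whose kernel $\kappa$ embeds in the center of $\bS$.

We call $\Gamma$ a \emph{congruence group} if its preimage in $\widetilde\bG(\Q)$ is a congruence subgroup. This includes the congruence subgroups in Theorem~\ref{thm:main}. For lattices, it is the usual notion defined through the simply-connected cover. We say that $\Gamma$ \emph{has CSP} if the congruence kernel $C(\bS)$ is finite.

Recall that a linear group is \emph{neat} if the eigenvalues of each element generate a torsion-free group. Neat groups are torsion-free, have connected Zariski closure, and have neat images under algebraic morphisms. The principal congruence subgroup of level $3$ in $\GL_n(\Z)$ is neat. By a \emph{reduced group} we mean a neat Zariski dense arithmetic subgroup of a group \eqref{eq:levi} of dimension at most $d$.

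\begin{lemma}\label{lem:reduce}
Every arithmetic group $\Gamma\le\GL_n(\Z)$ has a normal subgroup $\Gamma^0$ of bounded index which is the isomorphic image of a $\Gamma$-invariant reduced subgroup of $\widetilde\bG(\Q)$. The latter is a congruence subgroup if $\Gamma$ is a congruence group.
\end{lemma}

\begin{proof}
The level $3$ subgroup $\Gamma_1\le\Gamma$ lies in $\bG^0$. Let $\widetilde\Gamma_1$ be its preimage in $\widetilde\bG(\Q)$. The cokernel of $\widetilde\Gamma_1\to\Gamma_1$ embeds in $H^1(\Q,\kappa)$, so it is abelian of exponent dividing $e$ and hence has bounded order. Since $\bS$ splits over a field of bounded degree, it has a faithful $\Q$-representation of bounded dimension. Adding $\Q^n$, we get such a representation of $\widetilde\bG$. Take the level $3$ subgroup of $\widetilde\Gamma_1$ with respect to an invariant lattice and intersect its boundedly many $\Gamma$-translates.
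\end{proof}

For a reduced group $\Gamma$ we always write $R=\Gamma\cap\bU\bT$ and denote by $\Lambda=\Gamma/R$ the image in $\bS(\Q)$. As $\Gamma$ is commensurable with $\bU(\Z)\rtimes(\bT(\Z)\times\bS(\Z))$, the group $R$ is Zariski dense in $\bU\bT$. It is poly-$\Z$ of length at most $d$. No $\Q$-factor of $\bS$ is compact over $\R$, so strong approximation shows that the closure $\overline\Lambda$ in $\bS(\Af)$ is open. The \emph{congruence hull} of $\Lambda$ is $\Lambda^c=\bS(\Q)\cap\overline\Lambda$.

\begin{lemma}\label{lem:kernel}
Let $\Gamma$ be reduced, and let $C\le N$ be the kernels of the maps from $\widehat\Gamma$ to $\widetilde\bG(\Af)$ and to $\bS(\Af)$. Then $\widehat R$ is the kernel of $\widehat\Gamma\to\widehat\Lambda$, and $\widehat R\cap C=1$. The indices $[N:\widehat R\times C]$ and $[\Lambda^c:\Lambda]$ are at most $|C(\bS)|$. They equal one if $\Gamma$ is a congruence subgroup.
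\end{lemma}

\begin{proof}
Every finite index subgroup of $R$ is a congruence subgroup \cite{Chahal}. So $\widehat R\to\widetilde\bG(\Af)$ is injective, and the first assertions follow from right exactness of completion. Put $\Lambda'=\Gamma\cap\bS(\Q)$. We have $N/\widehat R=C(\bS)\cap\widehat\Lambda$, and the image of $C$ in this group contains $C(\bS)\cap\widehat{\Lambda'}$. Hence both indices are at most $[C(\bS):C(\bS)\cap\widehat{\Lambda'}]=[\Lambda'^c:\Lambda']$.
\end{proof}

Let us call a simply-connected almost $\Q$-simple group \emph{flexible} if its real points are the product of $\SL_2(\R)$ and a compact group, or if it is the restriction of scalars of $\SL_2$ from an imaginary quadratic field. For all other almost $\Q$-simple groups $\bS$ with noncompact real points and all arithmetic subgroups $\Delta\le\bS^{\ad}(\Q)$, we have
\begin{equation}\label{eq:weil}
H^1(\Delta,\operatorname{Lie}\bS)=0.
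\end{equation}
Indeed, this is a vector space over the field of definition, so it can be tested at one noncompact place. There it vanishes by Weil \cite{Weil} for uniform lattices, by Garland--Raghunathan \cite{GR} for non-uniform lattices of rank one, and by Margulis \cite[Chapter~IX]{Margulis} in higher rank. For flexible groups we have the following substitute.

\begin{lemma}\label{lem:flexible}
Let $\Delta$ be a neat arithmetic subgroup of a flexible group. Then $\widehat\Delta$ maps onto $\widehat\Z$. If $A,B\trianglelefteq\widehat\Delta$ and $[A,B]$ is solvable, then $A=1$ or $B=1$.
\end{lemma}

\begin{proof}
The group $\Delta$ is the fundamental group of an orientable hyperbolic surface or cusped $3$-manifold. Let $Y=1$ in the first case and let $Y\cong\Z^2$ be a cusp subgroup in the second. We claim that for $\Delta'\trianglelefteq\Delta$ of finite index, the module $H_1(\Delta',\Q)$ contains $\Q[\Delta/Y\Delta']$. For surfaces this follows from the Chevalley--Weil formula. In dimension three, the first homology of the boundary of the cover is twice the permutation module on its cusps. The kernel of the map to $H_1(\Delta',\Q)$ is an invariant Lagrangian, so it is dual, hence isomorphic, to the image. Thus the image is the permutation module, which proves the claim. Taking $\Delta'=\Delta$ gives the first assertion.

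The closure $\overline Y\le\widehat\Delta$ contains no nontrivial normal subgroup. For in the second case it injects into the adelic points of a unipotent subgroup of $\SL_2$, and the unipotent subgroups at two different parabolic fixed points intersect trivially.

Suppose now that $A$ and $B$ are nontrivial and commute. Choose an open normal subgroup $O=\widehat{\Delta'}$ and elements $a\in A$, $b\in B$ outside $\overline YO$. For $x\in O$, the element $[a,x]\in A\cap O$ commutes with $b$. So $(b-1)(a-1)$ annihilates the abelianization of $O$, and with it $H_1(\Delta',\Q)$. For the base point $o\in\Delta/Y\Delta'$ we obtain $bao+o=ao+bo$, which is impossible since $ao\ne o\ne bo$. In particular, $\widehat\Delta$ has no nontrivial abelian normal subgroup. It therefore has no nontrivial solvable normal subgroup, and the general case follows.
\end{proof}

\section{Measures and covolumes}\label{sec:measures}

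Let $\bH$ be a semisimple group over $\Q_p$, where $p\le\infty$, with Killing form $B$. For a basis $(x_a)$ of its Lie algebra, the \emph{Killing measure} of \cite{KKK} is
\[
\mu_p=\bigl|\det\bigl(B(x_a,x_b)\bigr)\bigr|_p^{1/2}\,\Bigl|\bigwedge\nolimits_a x_a^*\Bigr|_p .
\]
It is independent of the basis, invariant under $\Q_p$-isomorphisms, and multiplicative on direct products. For a $\Q$-group we put $\mu_f=\prod_{p<\infty}\mu_p$ and measure covolumes by $\mu_\infty$. In this section, $\bS$ is a simply-connected semisimple $\Q$-group of dimension at most $d$ in which no $\Q$-factor is compact over $\R$, and $\Lambda\le\bS(\Q)$ is arithmetic. The next formula is taken from \cite[Lemma~3.1 and proof of Proposition~4.1]{KKK}.

\begin{lemma}\label{lem:tamagawa}
We have $\covol(\Lambda^c)=\mu_f(\overline\Lambda)^{-1}$.
\end{lemma}

\begin{proof}
By the product formula, $\mu_\infty\times\mu_f$ is the Tamagawa measure, for which $\bS(\Q)$ has covolume one \cite{Kottwitz,Chernousov}. By strong approximation, the product of $\overline\Lambda$ with a fundamental domain for $\Lambda^c$ in $\bS(\R)$ is a fundamental domain for $\bS(\Q)$.
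\end{proof}

\begin{lemma}\label{lem:borel}
For every $c>0$, there are only finitely many pairs $(\bS,\Lambda)$ with $\covol(\Lambda)\le c$, up to $\Q$-isomorphism.
\end{lemma}

\begin{proof}
Suppose first that $\bS$ is almost $\Q$-simple. There are finitely many possibilities for $\bS(\R)$. The adjoint group of its noncompact part has finitely many conjugacy classes of irreducible arithmetic lattices of covolume below any given bound. This is due to Borel \cite{Borel} in type $A_1$ and to Wang \cite{Wang} otherwise. Such a lattice determines $\bS$, and it determines $\Lambda$ up to finitely many choices coming from the center. In particular, the covolumes have a positive lower bound.

In general, let $\Lambda_j$ be the projections of $\Lambda$ to the almost $\Q$-simple factors. Then $\covol(\Lambda)=[\prod\Lambda_j:\Lambda]\prod\covol(\Lambda_j)$. By the lower bound, each term on the right is bounded above, and the assertion follows.
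\end{proof}

\begin{lemma}\label{lem:flexvol}
If $\bS$ is flexible and $\Lambda$ is neat, then $\covol(\Lambda)$ is bounded in terms of $d$ and $\widehat\Lambda$.
\end{lemma}

\begin{proof}
Up to one of finitely many constants, $\covol(\Lambda)$ is the volume of the associated hyperbolic manifold. For a surface it is bounded in terms of the first Betti number. In dimension three, only finitely many fundamental groups of finite volume hyperbolic manifolds have a given profinite completion \cite[Theorem~1.1]{Liu}, and each determines the volume by Mostow--Prasad rigidity.
\end{proof}

\section{Semisimple quotients of a profinite completion}\label{sec:quotients}

In this section, $P=\widehat\Phi$ for an arbitrary finitely generated group $\Phi$. We let $P(t)$ be the verbal subgroup defined by the laws of the symmetric group on $t$ letters. The subgroups $P(t)$ are open and form a base at the identity, and a surjection $P\to P'$ maps $P(t)$ onto $P'(t)$. For $D\trianglelefteq P$ we put
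\[
D_{[t]}=D\big/[D,P(t)]\,D^{t!}.
\]
A subgroup of $D$ of index at most $t$ which is normal in $P$ contains $[D,P(t)]D^{t!}$. So there are only finitely many of those if $D_{[t]}$ is finite.

\begin{definition}
A \emph{simple representation} of $P$ is a continuous homomorphism $\rho\colon P\to H(E)$ with Zariski dense image, where $E$ is a finite extension of some $\Q_p$ and $H$ is a split adjoint simple group of dimension at most $d$. It is \emph{rigid} if for every finite extension $E'/E$, all continuous homomorphisms $P\to H(E')$ which are uniformly close enough to $\rho$ are $H(\overline{\Q}_p)$-conjugate to $\rho$.
\end{definition}

If $A,B\trianglelefteq P$ and $[A,B]$ is solvable, then a simple representation kills $A$ or $B$. Moreover, homomorphisms close to a simple representation are simple. Indeed, the image is Zariski dense if and only if it is infinite and absolutely irreducible on the Lie algebra. The second condition is open, and so is the first because $H(E)$ has a torsion-free open subgroup.

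\begin{lemma}\label{lem:open-orbit}
A simple representation $\rho$ is rigid if and only if the conjugation orbit of $\rho|_\Phi$ is Zariski open in the variety $\Hom(\Phi,H)$.
\end{lemma}

\begin{proof}
Choose a compact open subgroup of $H(E')$ containing $\rho(P)$. A homomorphism of $\Phi$ which is close to $\rho$ on generators takes values in this subgroup and agrees with $\rho$ modulo a small open normal subgroup. So it extends to a homomorphism of $P$ that is uniformly close to $\rho$. It is clear that an open orbit implies rigidity. If the orbit is not open, there is an irreducible curve through $\rho|_\Phi$ with only finitely many points in the orbit. For large $E'$, the normalization of this curve provides $E'$-points outside the orbit which converge to $\rho|_\Phi$.
\end{proof}

\begin{lemma}\label{lem:standard}
Let $\Gamma$ be a Zariski dense arithmetic subgroup of a connected $\Q$-group, and let $\bS_j$ be an almost $\Q$-simple factor of $\bS$ which is not flexible. Then every simple factor of $\bS_j^{\ad}$ over $\overline{\Q}_p$ of dimension at most $d$ defines a rigid simple representation of $\widehat\Gamma$.
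\end{lemma}

\begin{proof}
A nearby representation is simple, so it factors through the image $\Delta$ of $\Gamma$ in $\bS^{\ad}$. It is still nontrivial on $\Delta\cap\bS_j^{\ad}$ and hence kills the centralizer of this normal subgroup. So it factors through the image of $\Gamma$ in $\bS_j^{\ad}$. For this group, \eqref{eq:weil} implies that the conjugation orbit is open \cite{Weil}.
\end{proof}

\begin{definition}
A normal subgroup $M\trianglelefteq P$ is a \emph{flexible kernel} if $P/M$ is the profinite completion of a neat arithmetic subgroup of a flexible group and there is $A\trianglelefteq P$ such that $AM$ is open and $[A,M]$ is solvable. We call $A$ a \emph{supplement} of $M$.
\end{definition}

Suppose $\Gamma$ is reduced and $\Lambda_j$ is its projection to a flexible factor $\bS_j$. Then the kernel of $\widehat\Gamma\to\widehat{\Lambda_j}$ is a flexible kernel. The preimage of the closure of $\Lambda\cap\bS_j$ in $\widehat\Lambda$ is a supplement.

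\begin{lemma}\label{lem:kernels}
If $M\neq M'$ are flexible kernels of $P$, then every supplement of $M$ lies in $M'$. There are only finitely many flexible kernels.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be supplements of $M$ and $M'$. Lemma~\ref{lem:flexible} for $P/M'$ gives $A\le M'$ or $M\le M'$. In the second case $M'\not\le M$, so the same lemma for $P/M$ gives $A'\le M\le M'$. This is absurd because $A'M'$ is open. Consequently, for distinct flexible kernels $M_1,\dots,M_r$, the image of $P$ in $\prod_l P/M_l$ is open. So $P$ maps onto an open subgroup of $\widehat\Z^r$, and $r$ is at most the number of generators of $P$.
\end{proof}

Let $M(P)$ be the intersection of all flexible kernels and of the kernels of all rigid simple representations of $P$. A solvable normal subgroup $X\trianglelefteq P$ is killed by every simple representation, and it lies in every flexible kernel by Lemma~\ref{lem:flexible}. Rigid simple representations and flexible kernels of $P$ thus correspond to those of $P/X$, so that
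\begin{equation}\label{eq:functorial}
X\le M(P)\qquad\text{and}\qquad M(P/X)=M(P)/X.
\end{equation}

We now assemble these quotients. Let $M_1,\dots,M_r$ be all the flexible kernels, fix supplements $A_1,\dots,A_r$, and put $Q_l=P/M_l$.

Each of the finitely many varieties $\Hom(\Phi,H)$ has finitely many open orbits. They contain $\overline\Q$-points and are permuted by the Galois group. Consider those with Zariski dense image, up to automorphisms of $H$. By Vinberg's theorem \cite{Vinberg}, each takes values in a form of $H$ over its adjoint trace field. Choose one from each Galois orbit, restrict scalars, and take the product. We obtain a simply-connected semisimple $\Q$-group $\bH$ and a homomorphism $\Phi\to\bH^{\ad}(\Q)$. The image is Zariski dense by Goursat's lemma, as the components over $\overline\Q$ are pairwise non-isomorphic.

By a \emph{place} $v$ over a prime $p$ we mean an almost $\Q_p$-simple factor $\bH_v$ of $\bH$ over $\Q_p$ such that $\Phi$ is relatively compact in $\bH_v^{\ad}(\Q_p)$. It gives a homomorphism $\rho_v\colon P\to\bH_v^{\ad}(\Q_p)$. By Lemma~\ref{lem:open-orbit}, the rigid simple representations of $P$ are exactly the absolutely simple components of the $\rho_v$. For each $l$, the map $\rho_v$ kills $A_l$ or $M_l$.

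The preimage in $\bH(\Q)$ of the image of $\Phi$ is finitely generated and maps onto a subgroup of finite index, as in Lemma~\ref{lem:reduce}. A characteristic torsion-free subgroup of finite index in it provides a $\Phi$-equivariant lift $\Phi_0\to\bH(\Q)$ on a finite index normal subgroup $\Phi_0$. We may assume that $P_0=\widehat{\Phi_0}$ is equal to $P(m)$ for some $m$. For $J\subseteq\{1,\dots,r\}$, let $\Sigma_J$ be the set of places $v$ with $\rho_v(A_l)=1$ for all $l\in J$, and let $\mathcal H_J$ be the restricted product of the groups $\bH_v(\Q_p)$ for $v\in\Sigma_J$. We obtain $P$-equivariant homomorphisms
\[
\pi_J\colon P_0\longrightarrow\mathcal H_J\times\prod_{l\in J}Q_l .
\]

\begin{lemma}\label{lem:open-image}
The image of $\pi_J$ is open.
\end{lemma}

\begin{proof}
The closure of a finitely generated Zariski dense subgroup of $\bH(\Q)$ is open in the restricted product over the finite places at which it is relatively compact \cite{Weisfeiler}, \cite[Theorem~0.2]{Pink}. So the projection to $\mathcal H_J$ has open image. For $l\in J$, the group $A=A_l\cap P_0$ has central image in $\mathcal H_J$ and open image in $Q_l$. It has trivial image in the other $Q_{l'}$ by Lemma~\ref{lem:kernels}. Hence $\pi_J([A,A]A^e)$ is an open subgroup of the factor $Q_l$.
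\end{proof}

The subgroup in which we shall later find the radical is
\begin{equation}\label{eq:W}
W=[M(P)\cap P(m),\,P]\,\bigl(M(P)\cap P(m)\bigr)^e .
\end{equation}

\begin{lemma}\label{lem:finite}
Let $D\trianglelefteq P$ be a subgroup of finite index in $W$. Then $D_{[t]}$ is finite for all $t$.
\end{lemma}

\begin{proof}
Let $J=\{1,\dots,r\}$ and $M_0=\ker\pi_J\trianglelefteq P$. We first prove the assertion with $M_0$ in place of $W$.

Fix a prime $\ell$. A compact open subgroup $K$ of $\mathcal H_J\times\prod Q_l$ has an open normal subgroup $\prod K_v\times\prod Q_l'$ with $K_v=\bH_v(\Z_p)$ for almost all $v$. For almost all $v$, the group $K_v$ has the same $\F_\ell$-cohomology as $\bH_v(\F_p)$, and this vanishes in degrees one and two by Steinberg \cite{Steinberg}. The remaining factors are compact $p$-adic analytic groups or completions of finitely presented groups, so their cohomology in these degrees is finite. The K\"unneth formula and the Hochschild--Serre spectral sequence show that $H^2(K,\F_\ell)$ is finite.

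Let $D\trianglelefteq P$ have finite index in $M_0$. Choose an open normal subgroup $O\le P_0\cap P(t)$ of $P$ with $D\cap O=M_0\cap O$. The exact sequence
\[
H^1(O,\F_\ell)\longrightarrow\Hom(D\cap O,\F_\ell)^O\longrightarrow H^2(\pi_J(O),\F_\ell)
\]
shows that the middle term is finite for each $\ell$. So the abelian group $(D\cap O)/[D\cap O,O](D\cap O)^{t!}$ is finite, and hence $D_{[t]}$ is finite.

It remains to see that $W$ is a subgroup of finite index in $M_0$. The group $M(P)\cap P_0$ is mapped by $\pi_J$ into the center of $\mathcal H_J$, on which $P$ acts trivially. Thus $W\le M_0$. If $v\notin\Sigma_J$, then $\rho_v$ kills some $M_l$, so that $M_0\le M(P)\cap P_0$. Thus $W$ contains $[M_0,P]M_0^e$, which has finite index in $M_0$ by the above.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We treat the semisimple part, the radical, and the extension in turn. Throughout, $P$ is the profinite completion of a reduced group, and the data of Section~\ref{sec:quotients} are chosen once and for all. The first step requires no congruence condition.

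\begin{proposition}\label{prop:volume}
For reduced groups $\Gamma$ with $\widehat\Gamma\cong P$, the covolume of $\Lambda^c$ is bounded. Hence only finitely many pairs $(\bS,\Lambda^c)$ occur.
\end{proposition}

\begin{proof}
Identify $\widehat\Gamma$ with $P$. Distinct flexible factors of $\bS$ define distinct flexible kernels. So we can write $\bS=\bS_0\times\prod_{l\in J}\bS_l$, where $\bS_0$ has no flexible factor and the projection $\Lambda_l$ of $\Lambda$ to $\bS_l$ has completion $Q_l$. There are finitely many sets $J$, so we may regard $J$ as fixed.

Let $p$ be a prime. The homomorphism $\Phi\to P\to\bS_0^{\ad}(\Q_p)$ has Zariski dense image, and its absolutely simple components are rigid by Lemma~\ref{lem:standard}. It therefore factors through a unique surjective morphism $\bH^{\ad}\to\bS_0^{\ad}$ over $\overline\Q_p$, which is defined over $\Q_p$ by uniqueness. This identifies $\bS_0$ over $\Q_p$ with the product of the $\bH_v$ for certain places $v$ over $p$. Let $\Sigma$ be the set of all these places as $p$ varies. For $v\in\Sigma$ and $l\in J$, the map $\rho_v$ is nontrivial on $\Gamma\cap\bS_0(\Q)\le M_l$, so it kills $A_l$. Thus $\Sigma\subseteq\Sigma_J$.

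We now have two homomorphisms $P_0\to\prod_p\bS_0(\Q_p)$, one coming from $\Gamma$ and one from $\pi_J$. They agree modulo the center, hence they agree on the open subgroup $P_1=[P_0,P_0]P_0^e$. By Lemma~\ref{lem:open-image}, the group $\pi_J(P_1)$ contains an open subgroup $\prod_{v\in\Sigma_J}K_v\times\prod_{l\in J}Q_l'$ that does not depend on $\Gamma$. So $\overline\Lambda$ contains the product of $\prod_{v\in\Sigma}K_v$ with the images of the $Q'_l$ in $\overline{\Lambda_l}$. The local identifications preserve Killing measures, and Lemma~\ref{lem:tamagawa} gives $\mu_f(\overline{\Lambda_l})\ge\covol(\Lambda_l)^{-1}$. Therefore
\[
\mu_f(\overline\Lambda)\ \ge\ \prod_{v\in\Sigma_J}\min\{1,\mu_p(K_v)\}\ \prod_{l\in J}\frac{1}{[Q_l:Q_l']\covol(\Lambda_l)} .
\]
For almost all $v$, the order formula for finite groups of Lie type yields
\[
\mu_p(K_v)=p^{-\dim\bH_v}\,|\bH_v(\F_p)|\ \ge\ (1-p^{-2})^{\dim\bH_v}.
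\]
So the first product is a positive constant. The second is bounded below by Lemma~\ref{lem:flexvol}. We conclude with Lemmas~\ref{lem:tamagawa} and~\ref{lem:borel}.
\end{proof}

\begin{proposition}\label{prop:radical}
Let $(\Gamma_i)$ be an infinite sequence of reduced groups with $\widehat{\Gamma_i}\cong P$, each of which is a congruence subgroup or has CSP. After passing to a subsequence, the pairs $(\bS_i,\Lambda_i)$ are all isomorphic, and the radicals $R_i$ contain pairwise isomorphic subgroups $R_i'$ of bounded index.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:volume} we may assume that $(\bS_i,\Lambda_i^c)$ is constant. Then the two indices in Lemma~\ref{lem:kernel} are bounded, and we may assume that $(\bS_i,\Lambda_i)=(\bS,\Lambda)$. We identify each $\widehat{\Gamma_i}$ with $P$. This gives surjections $\beta_i\colon P\to\widehat\Lambda$ with kernels $\widehat{R_i}$, as well as normal subgroups $C_i\le N_i$ of $P$ as in Lemma~\ref{lem:kernel}. The group $W$ from \eqref{eq:W} has the following properties.
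\begin{enumerate}
\item[(a)] We have $W\le N_i$. Indeed, $M(P)$ has trivial image in $\bS^{\ad}(\Af)$ by Lemma~\ref{lem:standard} and because the flexible factors define flexible kernels. So its image in $\bS(\Af)$ is central and killed by $e$.
\item[(b)] The index of $W\cap\widehat{R_i}$ in $\widehat{R_i}$ is at most $[P:P_0]\,e^d$. Indeed, $X=\widehat{R_i}\cap P_0$ is generated by $d$ elements, and $W$ contains $[X,X]X^e$ by \eqref{eq:functorial}.
\item[(c)] The group $W'=\beta_i(W)$ does not depend on $i$. Indeed, \eqref{eq:functorial} shows that $\beta_i$ maps $M(P)\cap P(m)$ onto $M(\widehat\Lambda)\cap\widehat\Lambda(m)$.
\end{enumerate}

Put $X_i=W\cap\widehat{R_i}$ and $B_i=W\cap C_i$. By (a) and Lemma~\ref{lem:kernel}, the group $W\cap(\widehat{R_i}\times C_i)$ has bounded index in $W$. Its projection to $\widehat{R_i}/X_i$ has kernel $X_i\times B_i$. So by (b), the normal subgroup $X_i\times B_i$ of $P$ has bounded index in $W$. By Lemma~\ref{lem:finite}, we may assume that
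\[
D=X_i\times B_i
\]
is independent of $i$. The map $\beta_i$ sends $B_i$ isomorphically onto $\beta_i(D)$, which is normal in $\widehat\Lambda$ and has bounded index in $W'$. The groups $W'_{[t]}$, formed in $\widehat\Lambda$, are quotients of the finite groups $W_{[t]}$. So we may also assume that $B=\beta_i(D)$ is independent of $i$. For all $i$ and $t$ we then have an isomorphism
\[
D_{[t]}\ \cong\ (X_i)_{[t]}\times B_{[t]}
\]
of groups which are finite by Lemma~\ref{lem:finite}. By the Krull--Remak--Schmidt theorem, the isomorphism type of $(X_i)_{[t]}$ does not depend on $i$.

Every finite quotient of $X_i$ factors through some $(X_i)_{[t]}$, and $X_i$ is the profinite completion of $R_i'=W\cap R_i$. So the polycyclic groups $R_i'$ all have the same finite quotients. By \cite{GPS}, they lie in finitely many isomorphism classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
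Let $(\Gamma_i)$ be an infinite sequence of arithmetic subgroups of $\GL_n(\Z)$ with completion $\Pi$, each of which is a congruence group or has CSP. We show that infinitely many of them are isomorphic, passing to subsequences freely. Since $\Pi$ has finitely many open subgroups of each index, we may assume that the reduced groups $\Gamma_i^0$ from Lemma~\ref{lem:reduce} have the same completion $P$. By Proposition~\ref{prop:radical}, they define the same pair $(\bS,\Lambda)$, and their radicals $R_i$ contain a fixed group $R'$ with bounded index.

\smallskip
\emph{Step 1: The Fitting subgroup.} Let $\mathbf Z_i$ be the kernel of the action of $\bT_i$ on $\bU_i$. It is central in $\widetilde\bG_i$. The Fitting subgroup of $R_i$ is
\[
F_i=R_i\cap(\bU_i\times\mathbf Z_i).
\]
Indeed, the right hand side is nilpotent and normal, and the Fitting subgroup acts unipotently on $\operatorname{Lie}\bU_i$. The same description applies to $R'$. So the torsion-free nilpotent groups $F_i$ contain the Fitting subgroup of $R'$ with bounded index. There are finitely many such subgroups in its rational Malcev completion, and we may assume that $F_i=F$ is constant. It is normal in $\Gamma_i$. Its rational Lie algebra is
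\[
\ff=\operatorname{Lie}\bU_i\oplus(\mathbf Z_i(\Z)\otimes\Q),
\]
where $\Gamma_i^0$ acts by the adjoint representation on the first summand and trivially on the second. The action of $R'$ on $\ff$ is independent of $i$.

\smallskip
\emph{Step 2: The quotient $\Gamma_i^0/F$.} Let $V$ be the graded vector space of the lower central series of $\ff$. The group $\Gamma_i^0$ acts on $V$ through a rational representation of $\bT_i\times\bS$. Let $A$ be the image of $R'$ in $\GL(V)$. Its Zariski closure is $\bT=\bT_i/\mathbf Z_i$, which is thus independent of $i$. Let $A^+$ consist of the elements of $\bT(\Q)$ with a positive power in $A$. This group lies in the maximal compact subgroup of $\bT(\Af)$, so it is finitely generated and $[A^+:A]<\infty$. The projection $\widetilde\bG_i\to\bT\times\bS$ embeds $\Gamma_i^0/F$ in $A^+\times\Lambda$. The image contains $A$ and surjects onto $\Lambda$, so it has index at most $[A^+:A]$. We may therefore assume that it is a fixed subgroup $\Xi^0$.

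\smallskip
\emph{Step 3: The quotient $\Gamma_i/F$.} The group $\Gamma_i$ acts on $\Xi^0$ through $\Q$-automorphisms of $\bT\times\bS$. On $\bT$, these are induced by the normalizer of $\bT$ in $\GL(V)$, so they lie in a fixed finite group. On $\bS$, they lie in the normalizer of $\Lambda$. This normalizer is discrete by Zariski density, so it contains the lattice $\Lambda$ with finite index. Hence the image of $\Gamma_i$ in $\Out(\Xi^0)$ lies in a fixed finite set. Moreover, $\Gamma_i/\Gamma_i^0$ has bounded order, and its second cohomology with values in the finitely generated center of $\Xi^0$ is finite. We may thus identify all $\Gamma_i/F$ with one finitely presented group $\Xi\ge\Xi^0$.

\smallskip
\emph{Step 4: The extension.} Over $\CC$, there are only finitely many representations of $\bT\times\bS$ of dimension $\dim V$ with prescribed weights of $\bT$. So there are finitely many possibilities for the semisimple $\Xi^0$-module $V\otimes\CC$. As a $\Xi$-module, it is a submodule of the induced module, which is again semisimple. We may therefore assume that the trace of $\Gamma_i$ on $\ff$ is given by a fixed character $\chi$ of $\Xi$.

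Choose a $\Q$-subtorus $\bT_i'$ such that $\mathbf Z_i^0\times\bT_i'\to\bT_i$ is an isogeny. The torsion-free group $\Gamma_i^0\cap(\bT_i'\times\bS)$ maps isomorphically onto a finite index subgroup of $\Xi$, and its image in $\GL(\ff)$ has reductive Zariski closure. Thus Proposition~\ref{prop:extensions} applies to the extensions $1\to F\to\Gamma_i\to\Xi\to1$, and the $\Gamma_i$ lie in finitely many isomorphism classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
An arithmetic lattice $\Gamma\le G$ is a Zariski dense arithmetic subgroup of $\bS^{\ad}(\Q)$ for an adjoint $\Q$-group whose real points have noncompact part $G$. We first bound $\dim\bS$ in terms of $G$ and $\Pi$. Apply Section~\ref{sec:quotients} to $\Pi$ with some $d\ge\dim G$. By Lemma~\ref{lem:standard}, the simple factors over $\overline\Q_2$ of the non-flexible part of $\bS^{\ad}$ give pairwise non-isomorphic rigid simple representations of $\Pi$. Their number is bounded by Lemma~\ref{lem:open-orbit}.

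There are at most $\dim G$ flexible factors, and those over imaginary quadratic fields have dimension six. In any other flexible factor, $\Gamma$ projects to an arithmetic Fuchsian group $\Delta$. If $\Pi$ has $s$ generators, then a torsion-free subgroup of index $j$ in $\Delta$ has first Betti number at most $j(s-1)+1$. So $\Delta$ has coarea at most $2\pi(s-1)$. By \cite{Borel}, this leaves finitely many possibilities for $\Delta$ and hence for its field of definition.

Thus the adjoint representation embeds all our lattices in a single $\GL_n(\Z)$. By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:volume}, only finitely many pairs $(\bS,\Lambda^c)$ occur, which gives the first assertion. If $\Gamma$ is a congruence lattice, then $\Lambda=\Lambda^c$ is a normal subgroup of $\Gamma$. As $\Lambda$ has finite index in its normalizer and $\Out(G)$ is finite, the second assertion follows as well.
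\end{proof}

\begin{remark}[\emph{On Aka's conjecture}]
Suppose that $\Pi$ is the completion of an irreducible higher rank lattice $\Gamma$. Then $G$ need not be fixed in Theorem~\ref{thm:lattices}. Indeed, if $\Delta$ is any arithmetic lattice with completion $\Pi$, then $\Gamma$ maps Zariski densely to the $\Q_p$-points of the algebraic group of $\Delta$. By Margulis superrigidity \cite{Margulis}, the dimension of this group is at most that of the algebraic group of $\Gamma$. So the finiteness predicted in \cite[Conjecture~1]{Aka} holds among the congruence lattices in all real Lie groups $G$ as in the theorem. For arbitrary arithmetic lattices, Proposition~\ref{prop:volume} reduces the question to bounding the index $[\Lambda^c:\Lambda]$ in terms of $\widehat\Lambda$. We do not know how to do this when the congruence kernel is infinite and $\bS$ is not flexible.
\end{remark}

\appendix

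\section{Reductive extensions of nilpotent groups}\label{app:extensions}

Let $F$ be a finitely generated torsion-free nilpotent group with rational Lie algebra $\ff$, and let $\Xi$ be finitely presented. We call an extension $1\to F\to\Gamma\to\Xi\to1$ \emph{reductive} if some finite index subgroup of $\Xi$ lifts to a subgroup of $\Gamma$ whose image in $\GL(\ff)$ has reductive Zariski closure. Reductive groups are not assumed to be connected here.

\begin{proposition}\label{prop:extensions}
Fix $F$, $\Xi$ and a function $\chi\colon\Xi\to\Q$. Up to isomorphism, only finitely many groups $\Gamma$ occur in reductive extensions such that each $\gamma\in\Gamma$ has trace $\chi(\gamma F)$ on $\ff$.
\end{proposition}

\begin{proof}
We use the conjugacy of Levi subgroups \cite{Mostow} in the following form.
\begin{itemize}
\item[$(*)$] Suppose two homomorphisms to the rational points of a linear $\Q$-group have images with reductive Zariski closure and agree modulo a unipotent normal $\Q$-subgroup $\mathbf N$. Then they are conjugate under $\mathbf N(\Q)$.
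\end{itemize}
The group $\Aut(F)$ is arithmetic in $\mathbf A=\Aut(\ff)$ \cite[Chapter~6]{Segal}. Choose normal $\Q$-subgroups $\mathbf N_0\ge\dots\ge\mathbf N_s$ of $\mathbf A$ with vector group quotients, such that $\mathbf N_0$ is the unipotent radical and $\mathbf N_s$ is the group of inner automorphisms. The image $O_j$ of $\Aut(F)$ in $\mathbf A/\mathbf N_j$ is arithmetic. Each of our extensions defines homomorphisms $\alpha_j\colon\Xi\to O_j$ with reductive Zariski closure. We show by induction that there are finitely many $\alpha_j$ up to conjugation by $O_j$.

The reductive group $\mathbf L=\mathbf A/\mathbf N_0$ acts faithfully on the semisimplification $V'$ of $\ff$, and $\alpha_0$ is a semisimple representation on $V'$ with character $\chi$. Evaluated on generators of $\Xi$, all $\alpha_0$ therefore lie in one closed $\GL(V')$-orbit of tuples. The tuples in this orbit with entries in $\mathbf L$ form finitely many closed $\mathbf L$-orbits \cite{Richardson,Vinberg2}. By Borel and Harish-Chandra \cite[Theorem~6.9]{BHC}, the lattice points in a closed orbit of a reductive $\Q$-group form finitely many orbits under an arithmetic subgroup. This settles the case $j=0$.

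Now fix $\alpha_j$. The kernel $L$ of $O_{j+1}\to O_j$ is a lattice in the vector group $\mathbf N_j/\mathbf N_{j+1}$. Two lifts $\alpha_{j+1}$ differ by a class in $H^1(\Xi,L)$, which is torsion by $(*)$. As this cohomology group is finitely generated, there are finitely many lifts up to conjugation by $L$. This completes the induction.

The kernel of $\Out(F)\to O_s$ is finite because the inner automorphisms of $F$ form an arithmetic subgroup of $\mathbf N_s$. So we may assume that the outer action $\Xi\to\Out(F)$ is fixed. Two of our extensions then differ by a class $c\in H^2(\Xi,Z(F))$. They both split over some finite index subgroup $\Xi'$, with actions on $\ff$ that have reductive Zariski closure and agree modulo $\mathbf N_s$. By $(*)$, the two extensions of $\Xi'$ become equivalent when $F$ is replaced by its rational Malcev completion. So $c$ vanishes in $H^2(\Xi',Z(F)\otimes\Q)$, and by the transfer it vanishes in $H^2(\Xi,Z(F)\otimes\Q)$. Since $\Xi$ is finitely presented, $c$ is a torsion element of the finitely generated group $H^2(\Xi,Z(F))$, and there are only finitely many of those.
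\end{proof}

\end{document}
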